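\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dto}{\overset{d}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{High-Dimensional Single-Index Models:\\
Short Proofs for Marginal Inference and Link Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main results of Sawaya, Uematsu and
Imaizumi on single-index models whose dimension is proportional to the sample
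size. For marginal normality, we apply one Stein inequality to one column of the
design. Rotation invariance then forces the variance estimator to be consistent,
so the general theory of observable adjustments is not needed. For link
estimation, a second rotation argument removes their assumption that the index
errors are jointly Gaussian. We also make explicit the conditions on which their
statements rest. Two of them, on a sign and on the covariance, are shown to be
needed by counterexamples.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_i,y_i)_{i=1}^n$ be independent observations with
$X_i\sim\N_p(0,\Sigma)$ and
\[
 \E[y_i\mid X_i]=g(\beta^\top X_i),\qquad \beta^\top\Sigma\beta=1,
\]
where neither the coefficient vector $\beta$ nor the monotone link $g$ is known.
Linear, Poisson and binary regression are examples. Throughout, $n\to\infty$ and
$\kappa=p/n$ stays in a compact subset of $(0,\infty)$, or of $(0,1)$ when no
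penalty is used.

Sawaya, Uematsu and Imaizumi \cite{SUI} estimate first the index, then the link,
and finally the coefficients. They show that the link estimator is uniformly
consistent (their Theorem 1) and that the studentized coordinates of the
coefficient estimator are asymptotically normal (their Theorems 2 and 4). Both
proofs import their hardest step from Bellec's theory of observable adjustments
\cite[Theorems 4.3 and 4.4]{B25}. This suggests two questions:
\begin{enumerate}\itshape
\item Can marginal normality be proved directly, without that theory?
\item Can the link be estimated without assuming that the index errors are
independent?
\end{enumerate}
We answer both positively.
\begin{itemize}
\item[-] \textit{Marginal inference}: The ridge case takes one linear identity,
one Stein inequality and a comparison of two moments
(Appendix~\ref{sec:ridge}). It needs no moment of $y_i$. The same argument
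handles the unpenalized case.
\item[-] \textit{Link estimation}: We prove that the index errors are close to
an exactly Gaussian vector. The rate of \cite{SUI} then follows from a Fourier
estimate.
\end{itemize}

\subsection{Marginal Inference in High Dimensions}
For an estimator $\hat\beta$, define its inferential parameters by
\begin{equation}\label{eq:musig}
 \mu=\beta^\top\Sigma\hat\beta,\qquad \sigma=\|\hat\beta-\mu\beta\|_\Sigma .
\end{equation}
Rotation invariance makes the coordinates of $(\hat\beta-\mu\beta)/\sigma$ nearly
Gaussian. The difficulty is to replace the unobservable $\sigma$ by a statistic
$\hat\sigma$. The existing route proves $\hat\sigma\approx\sigma$ first and
deduces normality.

We reverse this order. A single null coordinate, divided by $\hat\sigma$, is
shown directly to be asymptotically standard normal. By symmetry, it is also
$\sigma/\hat\sigma$ times an independent, nearly standard normal variable. The
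two facts are compatible only if $\sigma/\hat\sigma\to1$.

\subsection{Related Works}
The closest work is \cite{B25}, which introduces the adjustments used here,
treats general convex penalties, and includes a shorter derivation of one ridge
identity as a sample of its methods. That theory uses Gaussian moment identities
for the whole design matrix, among them a chi-square-type inequality for a sum of
$p$ dependent squares \cite{B23}. Our proof uses none of these matrix
inequalities and no auxiliary adjustments. In exchange, it is confined to
rotation-invariant penalties, which is the setting of \cite{SUI}.

The individual tools are not new. Rotating the coefficients is due to
\cite{EK,ZSC}. Applying the second-order Stein formula \cite{Stein,BZ21} to one
column is the method of \cite{BZ23,BSZ}, and Proposition~\ref{prop:null} is a
simple instance of the normality results there and in \cite{B25}. We recall the
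barrier of Appendix~\ref{sec:unreg} from Bellec's treatment of unpenalized
estimators. Rotating the observations appears in \cite{B23}, our trace
calculation is the usual Marchenko--Pastur one, and deconvolution comes from
\cite{SC,FT}. What we add is the reversal described above, the Gaussian coupling
of the whole index vector, and the analysis of the sign of $\mu$.

\subsection{Notation}
We write $\|\theta\|_\Sigma^2=\theta^\top\Sigma\theta$, $\Theta=\Sigma^{-1}$,
$t_-=\max(-t,0)$ and $\sgn(0)=1$. For $J\subset\{1,\dots,p\}$, $\beta_J$ and
$\Theta_J$ are the subvector and principal submatrix. Scalar functions act on
vectors entrywise, $P_E$ is the orthogonal projection onto $E$, and $\varphi$ is
the standard normal density. The constants $c,C>0$ do not depend on $n$, and
``whp'' means with probability tending to one.

\subsection{Organization}
Section~\ref{sec:method} recalls the estimators, Section~\ref{sec:main} states
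the results, and Section~\ref{sec:outline} outlines the proofs.
Section~\ref{sec:disc} concludes. Appendix~\ref{sec:cond} discusses the
conditions, and Appendix~\ref{sec:proofs} contains the complete proofs.

\section{Statistical Estimation Procedure}\label{sec:method}

The data are split into two independent samples, one for the link and one for the
coefficients. Below, $(X,y)$ and $n$ refer to the sample in use.

\subsection{Index Estimation}
For a fixed $\lambda>0$, let
$\tilde\beta=(X^\top X+n\lambda\Sigma)^{-1}X^\top y$, $r=y-X\tilde\beta$ and
$\tilde v=n^{-1}\tr\{I-X(X^\top X+n\lambda\Sigma)^{-1}X^\top\}$. Put
\[
 \tilde\gamma=\frac{\kappa}{\tilde v+\lambda},\quad
 \tilde\sigma=\frac{\sqrt p\,\|r\|}{n(\tilde v+\lambda)},\quad
 \tilde\mu=\bigl|\|\tilde\beta\|_\Sigma^2-\tilde\sigma^2\bigr|^{1/2},\quad
 \tilde\varsigma=\frac{\tilde\sigma}{\tilde\mu},\quad
 W=\frac{X\tilde\beta-\tilde\gamma r}{\tilde\mu}.
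\]

\subsection{Link Estimation}
Given a kernel $K$ with $\phi_K(t)=\int e^{itx}K(x)\,dx$ and a bandwidth $h$, set
\[
 \breve g=\frac{\hat q_1}{\hat q_0},\qquad
 \hat q_k(x)=\frac1{2\pi}\int e^{-itx}\phi_K(th)\,e^{t^2\tilde\varsigma^2/2}\,
 \frac1n\sum_{j=1}^n y_j^k e^{itW_j}\,dt\qquad(k=0,1).
\]
On an interval $[a,b]$, let $\hat g$ be the running maximum or the increasing
rearrangement of $\breve g$. We continue $\hat g$ with slope one outside $[a,b]$.

\subsection{Coefficient Estimation}
Conditionally on the first sample, $\hat g$ is deterministic. We therefore
consider any deterministic working link $\bar g=\bar g_n$, with antiderivative
$\bar G$. For a fixed $\lambda\ge0$, let
\[
 \hat\beta=\argmin_{\theta\in\R^p}\ \sum_{i=1}^n
 \{\bar G(X_i^\top\theta)-y_iX_i^\top\theta\}+\frac{n\lambda}2\|\theta\|_\Sigma^2 .
\]

\subsection{Inferential Parameter Estimation}
Let $r=y-\bar g(X\hat\beta)$, $D=\diag\bar g'(X\hat\beta)$, and
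\[
 H=X^\top DX+n\lambda\Sigma,\quad V=D-DXH^{-1}X^\top D,\quad
 \hat v=\frac{\tr V}n,\quad
 \hat\sigma=\frac{\sqrt p\,\|r\|}{n(\hat v+\lambda)}.
\]
Define $\hat\mu=|\|\hat\beta\|_\Sigma^2-\hat\sigma^2|^{1/2}$ if $\lambda>0$, and
$\hat\mu=|\|X\hat\beta\|^2/n-(1-\kappa)\hat\sigma^2|^{1/2}$ if $\lambda=0$.

When $\Sigma=I$ or $\lambda=0$, these are the estimators of \cite{SUI}, with the
penalty scaled by $n$ as their formula for $\hat v$ requires.

\section{Main Theoretical Results}\label{sec:main}

\begin{assumption}[Model]\label{as:model}
The rows of $X$ are i.i.d.\ $\N_p(0,\Sigma)$, with $\Sigma\succ0$ and
$\beta^\top\Sigma\beta=1$. Moreover $y_i=F(\beta^\top X_i,U_i)$, where the $U_i$
are i.i.d.\ and independent of $X$. Neither $F$ nor the law of $U_i$ depends on
$n$, and $y_i$ is not almost surely constant.
\end{assumption}

\begin{assumption}[Link and kernel]\label{as:link}
We have $\E y_1^2<\infty$. The link $g$ is nondecreasing and has $m\ge1$
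derivatives at every point of $[a,b]$. They are bounded there, and
$\inf_{[a,b]}g'>0$. The kernel satisfies $\int(1+|s|^m)|K|<\infty$, $\int K=1$
and $\int s^\ell K=0$ for $1\le\ell<m$, and $\phi_K$ vanishes outside
$[-M_0,M_0]$.
\end{assumption}

\begin{assumption}[Working link]\label{as:work}
The function $\bar g$ is Lipschitz and $0\le\bar g'\le L$, where $L$ does not
depend on $n$ and $\bar g'$ is any Borel version of the derivative. If
$\lambda=0$, then in addition:
\textup{(a)} $\inf_n\inf_{|u|\le T}\bar g'(u)>0$ for each $T$;
\textup{(b)} whp $\hat\beta$ exists and $\|\hat\beta\|_\Sigma\le C$;
\textup{(c)} $\sqrt n\,\hat\sigma\pto\infty$.
\end{assumption}

Assumption~\ref{as:work} records what the proofs in \cite{SUI} use. They apply
the derivative bounds on $g$ to $\hat g$, assume a bounded minimizer, and divide
$o_p(1)$ errors by $\hat\sigma$. Proposition~\ref{prop:check} below verifies it
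for the actual procedure.

\subsection{Consistency of Link Estimation}

\begin{theorem}\label{thm:link}
Let Assumptions~\ref{as:model} and \ref{as:link} hold, and let $\mu,\sigma$ be
the parameters \eqref{eq:musig} of $\tilde\beta$. If $h=(c_h\log n)^{-1/2}$ and
$2M_0^2c_h\sigma^2/\mu^2\le1+o_p(1)$, then
\[
 \sup_{a\le x\le b}|\hat g(x)-g(x)|=O_p\bigl((\log n)^{-m/2}\bigr).
\]
\end{theorem}

For $\Sigma=I$ this is Theorem 1 of \cite{SUI}, without their hypothesis of
jointly Gaussian index errors. For other $\Sigma$ they keep the Euclidean norm in
the pilot, and that version is false (Appendix~\ref{sec:cond}).

\subsection{Marginal Asymptotic Normality of Coefficient Estimators}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:model} and \ref{as:work},
\begin{equation}\label{eq:adj}
 \hat\sigma/\sigma\pto1,\qquad(\hat\mu-|\mu|)/\sigma\pto0 .
\end{equation}
Let $J=J_n$ have fixed size, with $\sqrt p\,\|\Theta_J^{-1/2}\beta_J\|=O(1)$. If
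$\beta_J=0$, or if
\begin{equation}\label{eq:sign}
 \mu_-/\sigma\pto0,
\end{equation}
then
\begin{equation}\label{eq:clt}
 \frac{\sqrt p\,\Theta_J^{-1/2}(\hat\beta_J-\hat\mu\beta_J)}{\hat\sigma}
 \dto\N(0,I_{|J|}).
\end{equation}
With $\sgn(\mu)\hat\mu$ in place of $\hat\mu$, \eqref{eq:clt} holds without
\eqref{eq:sign}.
\end{theorem}

The case $\Sigma=I$, $\lambda>0$ is Theorem 2 of \cite{SUI}, and the case
$\lambda=0$ is their Theorem 4, whose joint statement leaves the size of
$\beta_J$ implicit. Their proofs take the sign of $\mu$ as given. Condition
\eqref{eq:sign} is weaker than $\mu\ge0$ whp, and Appendix~\ref{sec:cond} shows
that it cannot be dropped.

The theorem holds along every admissible sequence $\bar g_n$, so it applies
conditionally on the first sample. The next result supplies its hypotheses.

\begin{proposition}\label{prop:check}
\textup{(i)} In the setting of Theorem~\ref{thm:link}, whp $0\le\hat g'\le L$ and
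$|\hat g(0)|\le L$ for a constant $L$. If $m\ge2$, also $\hat g'\ge c$ whp.

\textup{(ii)} Let Assumption~\ref{as:model} hold, with $\E y_1^2<\infty$,
$0\le\bar g'\le L$ and $|\bar g(0)|\le L$. If $\lambda=0$, suppose also that
$\bar g'\ge c$ and $\mathbb P(y_1\ne g(\beta^\top X_1))>0$. Then
Assumption~\ref{as:work} holds. If moreover $F$ is nondecreasing in its first
argument, then \eqref{eq:sign} holds.
\end{proposition}

Additive-noise, Poisson and binary models with a nondecreasing link all have such
an $F$.

\section{Proof Outline}\label{sec:outline}

Choose $\Lambda$ with $\Lambda\Lambda^\top=\Sigma$ and $\Lambda^\top\beta=e_1$.
Replacing $X$ by $X\Lambda^{-\top}$ and $\theta$ by $\Lambda^\top\theta$ changes
neither the fitted values nor any of the scalar statistics above. We may thus
work in the \emph{normal form}
\[
 \Sigma=I,\qquad\beta=e_1,\qquad X=[S,G],\qquad
 \hat\beta=(\mu,w),\qquad\sigma=\|w\|.
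\]
Here $S$ is the vector of true indices, and $G$ is a standard Gaussian matrix
independent of $(S,y)$.

\subsection{Consistency of Link Estimation (Theorem~\ref{thm:link})}
Rotations of $\R^n$ that fix $S$ and $y$ preserve the law of the data. Together
with two trace identities, this gives the following coupling.

\begin{proposition}\label{prop:index}
Under Assumptions~\ref{as:model} and \ref{as:link}, on an enlarged probability
space there is $Z\sim\N_n(0,I)$, independent of $(S,y,\tilde\varsigma)$, with
$\|W-S-\tilde\varsigma Z\|=O_p(1)$. Also
$\tilde\varsigma^2=\sigma^2/\mu^2+O_p(n^{-1/2})$.
\end{proposition}

The resulting error in the empirical characteristic function is of order
$n^{-1/2}$ up to logarithms. Deconvolution magnifies it by at most $n^{1/3}$, so
only the kernel bias remains.

\subsection{Marginal Asymptotic Normality (Theorem~\ref{thm:main})}
The only analytic input concerns one coordinate.

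\begin{proposition}\label{prop:null}
Under Assumptions~\ref{as:model} and \ref{as:work}, in normal form,
$\sqrt p\,\hat\beta_p/\hat\sigma\dto\N(0,1)$.
\end{proposition}

It follows by comparing the fits with and without the last column. Since $w$ has
a uniformly distributed direction, the proposition implies
$\hat\sigma/\sigma\pto1$, and the rest is algebra.

\section{Conclusion and Discussion}\label{sec:disc}

For rotation-invariant penalties, the validity of the observable variance
estimate is already contained in the normality of one null coordinate. The
argument gives no $n^{-1/2}$ rate for $\hat\mu$. We therefore do not recover the
side remark of \cite{SUI} on larger coefficients, which uses a further assumption
from \cite{B25}. Also, when $m=1$ and $\lambda=0$, the positive slope of $\hat g$
remains a condition on the first sample, as it is in their proof.

\appendix
\section{Remarks on the Conditions}\label{sec:cond}

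\subsection{The sign}
Take $J=\{j\}$ with $\sqrt p\,\Theta_{jj}^{-1/2}\beta_j=1$. By \eqref{eq:adj},
the statistics with and without $\sgn(\mu)$ differ by $2\mu_-/\hat\sigma+o_p(1)$.
A shift of fixed sign can preserve the normal limit only if it vanishes. Hence
\eqref{eq:sign} is necessary for \eqref{eq:clt}.

Monotonicity of $g$ does not imply it. Let $\Sigma=I$, $g(s)=\log(1+e^s)$ and
$y_i=g(S_i)+A\Phi(S_i)U_i$, where $\Phi$ is the normal distribution function and
the $U_i$ are fair signs. Use $\bar g=g$, and let $\rho$ be the inverse of
$s\mapsto s+\bar g(s)$. Its slope tends to $1/2$ at $+\infty$ and to $1$ at
$-\infty$, so
\[
 A^{-1}\E[S_1\rho(y_1)]\to-\tfrac14\E[S_1\Phi(S_1)]<0\qquad(A\to\infty).
\]
Fix $A$ with $\E[S_1\rho(y_1)]<0$, and take $\lambda=\kappa$ large. Then
$X\hat\beta=XX^\top r/p$, and $\|XX^\top/p-I\|\le4\kappa^{-1/2}$ whp. Since
$y=r+\bar g(X\hat\beta)$ and $\rho$ is $1$-Lipschitz,
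$\|r-\rho(y)\|\le C\kappa^{-1/2}\|r\|$. Thus, whp, $\hat\sigma$ is bounded and
\[
 \lambda\mu=S^\top r/n\le\E[S_1\rho(y_1)]+C\kappa^{-1/2}<0 .
\]
So \eqref{eq:sign} fails. By dominated convergence it also fails for
$\bar g=\hat g$ with $m=2$, once $[a,b]$ is large enough.

\subsection{The covariance}
Let $\Sigma=4I$, $\kappa=1/2$ and $y=S=X\beta$, and use Euclidean norms in the
pilot. For small $\lambda$, whp, $\|\tilde\beta-\beta\|$, $\|r\|/\sqrt n$ and
$\tilde\varsigma$ are $O(\lambda)$. Hence $\tilde\mu=\|\beta\|+O(\lambda)
=1/2+O(\lambda)$, and $W$ estimates $2S$. More precisely, the rotation in
Appendix~\ref{sec:link} gives $\|W-c_1S-c_2Z\|=O_p(1)$ with $c_1=2+O(\lambda)$
and $c_2=O(\lambda)$. The Fourier estimate there then gives
$\breve g(x)=c_1x/(c_1^2+c_2^2-\tilde\varsigma^2)+o_p(1)$. This is close to
$x/2$, whereas $g(x)=x$.

\section{Proofs of the Results}\label{sec:proofs}

We work in normal form and use three standard facts.

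\emph{Stein's inequality.} Let $x\sim\N_n(0,I)$, and let $f:\R^n\to\R^n$ be
absolutely continuous on almost every line parallel to an axis. If the right side
is finite, then
\begin{equation}\label{eq:stein}
 \E(x^\top f-\dv f)^2\le\E\|f\|^2+\E\|\nabla f\|_F^2 .
\end{equation}
Indeed, $\delta f=x^\top f-\dv f$ satisfies $\E[k\,\delta f]=\E[f^\top\nabla k]$
for scalar $k$, and $\partial_i\delta f=f_i+\delta(\partial_if)$. So
$\E(\delta f)^2=\E\|f\|^2+\E\sum_{i,j}\partial_if_j\,\partial_jf_i$ for smooth
compactly supported $f$, and \eqref{eq:stein} follows by density.

\emph{Chain rule.} If a scalar function $u$ is locally Lipschitz, then
$\nabla\bar g(u)=\bar g'(u)\nabla u$ almost everywhere
\cite[Theorem 2.1.11]{Z}. The version of $\bar g'$ is irrelevant, because
$\nabla u=0$ almost everywhere on the preimage of a null set.

\emph{Singular values.} Whp the singular values of an $n\times p$ standard
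Gaussian matrix lie between $|\sqrt n-\sqrt p|-n^{1/4}$ and
$\sqrt n+\sqrt p+n^{1/4}$ \cite[Theorem II.13]{DS}.

\subsection{Proofs of Proposition~\ref{prop:null} and Theorem~\ref{thm:main}
for $\lambda>0$}\label{sec:ridge}

Put $D(u)=\diag\bar g'(u)$. We use the curvature bound
\begin{equation}\label{eq:curv}
 \theta^\top\{X^\top D(u)X+n\lambda I\}\theta\ge n\theta_p^2/\omega
 \quad\text{for all }u,\theta,\qquad\E\omega^4\le C .
\end{equation}
Here it is trivial, with $\omega=1/\lambda$. The first-order condition is
$X^\top r=n\lambda\hat\beta$. So $r=0$ forces $\hat\beta=0$ and
$y_1=\dots=y_n$, and therefore $r\ne0$ whp.

\begin{proof}[Proof of Proposition~\ref{prop:null}]
Condition on $y$ and the first $p-1$ columns. The last column $x$ is still
$\N_n(0,I)$. Write $e=e_p$, $t=\hat\beta_p$, $\alpha=DXH^{-1}e$ and
$\epsilon^2=L\omega/n$. We have $0\preceq V\preceq D\preceq LI$, and
\eqref{eq:curv} with $\theta=H^{-1}e$ gives
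\begin{equation}\label{eq:bounds}
 e^\top H^{-1}e\le\omega/n,\qquad\|\alpha\|^2\le L\,e^\top H^{-1}e\le\epsilon^2 .
\end{equation}

\textbf{Step 1: Changing one column.}
Replace $x$ by $x+d$, and mark the new quantities with primes. Let $D_*$ be the
average of $D(u)$ over the segment from $X\hat\beta$ to $X'\hat\beta'$. Define
$H_*,V_*,\alpha_*$ from $X$ and $D_*$; they obey the same bounds. With
$\Delta=\hat\beta'-\hat\beta$, the definition of $r$ and the first-order
conditions give
\[
 r'-r=-D_*(X\Delta+t'd),\qquad n\lambda\Delta=X^\top(r'-r)+(d^\top r')e .
\]
Solving,
\begin{equation}\label{eq:secant}
 H_*\Delta=(d^\top r')e-t'X^\top D_*d,\qquad
 r'-r=-t'V_*d-(d^\top r')\alpha_* .
\end{equation}
Taking $d=-x$ deletes the column. Then $t'=0$, and the residual $r'=r_0$ does not
depend on $x$. Hence
\begin{equation}\label{eq:delete}
 t=(e^\top H_*^{-1}e)\,x^\top r_0,\qquad r_0-r=(x^\top r_0)\alpha_* .
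\end{equation}
This choice of $d$ shows that $\hat\beta$ and $r$ are locally bounded in $x$, and
then \eqref{eq:secant} shows that they are locally Lipschitz. By the chain rule,
the same computation with differentials gives
\begin{equation}\label{eq:jac}
 \nabla r=-tV-\alpha r^\top\qquad\text{for almost every }x .
\end{equation}

\textbf{Step 2: One application of Stein's inequality.}
If $r_0=0$ then $r=0$ by \eqref{eq:delete}, so $r_0\ne0$ whp. On this event put
\[
 Z=\frac{x^\top r_0}{\|r_0\|}\sim\N(0,1),\qquad f(x)=\frac{r-r_0}{\|r_0\|}.
\]
By \eqref{eq:bounds}, \eqref{eq:delete} and \eqref{eq:jac},
\[
 \|f\|\le\epsilon|Z|,\qquad
 \frac{\|\alpha\|\,\|r\|}{\|r_0\|}\le\epsilon(1+\epsilon|Z|),\qquad
 \|\nabla f\|_F\le\sqrt n\,\epsilon^2|Z|+\epsilon(1+\epsilon|Z|).
\]
All three bounds are $O(n^{-1/2})$ in $L^2$. Since $x^\top r=n\lambda t$ and
$\tr V=n\hat v$,
\[
 x^\top f-\dv f=\frac{n(\hat v+\lambda)t}{\|r_0\|}-Z+\frac{\alpha^\top r}{\|r_0\|}.
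\]
The left side tends to zero in probability by \eqref{eq:stein}, and so does the
last term. Also $\|r\|/\|r_0\|\pto1$. Thus
$\sqrt p\,t/\hat\sigma=n(\hat v+\lambda)t/\|r\|=Z+o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: The variance.}
For orthogonal $O$, replacing $G$ by $GO^\top$ preserves the law of the data,
sends $w$ to $Ow$, and fixes $(\mu,\sigma,\hat\mu,\hat\sigma)$. So we may write
$w=\sigma\xi/\|\xi\|$, where $\xi=(\xi_2,\dots,\xi_p)$ is standard Gaussian and
independent of these four numbers. Then
\[
 \frac{\sqrt p\,\hat\beta_p}{\hat\sigma}
 =\frac{\sigma}{\hat\sigma}\cdot\frac{\sqrt p\,\xi_p}{\|\xi\|}.
\]
Let $R\in[0,\infty]$ be a subsequential limit in law of $\sigma/\hat\sigma$. By
Proposition~\ref{prop:null}, $RZ\sim\N(0,1)$ for a standard normal $Z$
independent of $R$. Comparing second and fourth moments gives $\E R^2=\E R^4=1$,
so $R=1$. Hence $\hat\sigma/\sigma\pto1$.

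\textbf{Step 2: The bias.}
For real $A,B$ we have
\begin{equation}\label{eq:root}
 \bigl||A^2+B|^{1/2}-|A|\bigr|\le|B|^{1/2}.
\end{equation}
Since $\hat\mu^2=|\mu^2+\sigma^2-\hat\sigma^2|$, this gives
$\hat\mu-|\mu|=o_p(\sigma)$ and proves \eqref{eq:adj}.

\textbf{Step 3: Normality.}
In the original coordinates,
$\hat\beta-\mu\beta=\sigma\Lambda^{-\top}(0,\xi)/\|\xi\|$, and
$\Lambda^{-\top}(0,\xi)\sim\N(0,\Theta-\beta\beta^\top)$. Put
$b_J=\Theta_J^{-1/2}\beta_J=O(p^{-1/2})$. The vector
$\sqrt p\,\Theta_J^{-1/2}(\hat\beta_J-\mu\beta_J)/\sigma$ is
$\sqrt p/\|\xi\|$ times an $\N(0,I-b_Jb_J^\top)$ vector, so it tends in law to
$\N(0,I)$. By \eqref{eq:adj}, we may replace $(\mu,\sigma)$ by
$(\sgn(\mu)\hat\mu,\hat\sigma)$. Removing the sign costs
$2\sqrt p\,\|b_J\|\mu_-/\hat\sigma+o_p(1)$, which vanishes if $\beta_J=0$ or
\eqref{eq:sign} holds.
\end{proof}

\subsection{The Case $\lambda=0$}\label{sec:unreg}

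Here $r\ne0$ whp by Assumption~\ref{as:work}(c). Only \eqref{eq:curv} and Step 2
of the last proof need a new argument.

\textbf{Curvature.}
By Assumption~\ref{as:work}(b), $\|X\hat\beta\|<R_0\sqrt n$ whp for a constant
$R_0$. Add $\Psi(X\theta)$ to the objective, where
\[
 \Psi(u)=n\psi(\|u\|/\sqrt n),\qquad\psi(0)=\psi'(0)=0,\qquad
 \psi''(s)=\min\{\max(s-R_0,0),1\}.
\]
The new problem has a unique solution almost surely. Whp, this solution and all
its statistics equal the old ones. The change replaces $\bar g(u)$ by
$\bar g(u)+\nabla\Psi(u)$, $D(u)$ by $D(u)+\nabla^2\Psi(u)$, and $L$ by $L+1$.
This is harmless, since Appendix~\ref{sec:ridge} never uses that $D$ is diagonal.

Let $k=\lceil(n+p)/2\rceil$. If $\|u\|\ge2(R_0+1)\sqrt n$, then
$\nabla^2\Psi(u)\succeq I/2$. Otherwise, by Markov's inequality, at least $k$
entries of $u$ are bounded by a constant, and Assumption~\ref{as:work}(a) applies
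to them. In both cases there is a set $\mathcal I$ of $k$ rows such that
\[
 \theta^\top X^\top D(u)X\theta\ge c\|X_{\mathcal I}\theta\|^2
 \ge c\,\theta_p^2\chi_{\mathcal I}\qquad\text{for all }\theta .
\]
Here $\chi_{\mathcal I}$ is the squared distance from the last column of
$X_{\mathcal I}$ to the span of the others. It has the $\chi^2_\nu$ law, with
$\nu=k-p+1\asymp n$. For $s=\lfloor\nu/4\rfloor$ we have
$\E\chi_{\mathcal I}^{-s}=\prod_{j\le s}(\nu-2j)^{-1}\le(2/\nu)^s$. There are at
most $2^n$ sets $\mathcal I$, so $\omega=n/(c\min_{\mathcal I}\chi_{\mathcal I})$
satisfies, for large $n$,
\[
 \|\omega\|_{L^4}\le\|\omega\|_{L^s}\le2^{n/s}\,\frac{2n}{c\nu}\le C .
\]
This is \eqref{eq:curv}.

The matrices $H_*$ are locally uniformly positive definite, except when $x$ lies
in one of the subspaces $\{\chi_{\mathcal I}=0\}$. These have codimension
$\nu\ge2$, so almost every line parallel to an axis misses them, and
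\eqref{eq:stein} still applies. Proposition~\ref{prop:null} and
$\hat\sigma/\sigma\pto1$ follow as before.

\textbf{The bias.}
Condition on $(S,y)$. Put $G_\perp=P_S^\perp G$, $\mathcal W=G_\perp^\top G_\perp$,
$Q=G_\perp\mathcal W^{-1/2}$ and $\zeta=G^\top S/\|S\|$. The variables
$Q,\mathcal W,\zeta$ are independent, $\zeta$ is standard Gaussian, and
$\mathcal W$ is a standard Wishart matrix of order $p-1$ with $n-1$ degrees of
freedom.

The fit $u=X\hat\beta$ depends on $X$ only through its column space, so it is a
function of $Q$. From $P_S^\perp u=G_\perp w$ we get
$w=\mathcal W^{-1/2}Q^\top u$, which is independent of $\zeta$. For fixed
$z\ne0$, the ratio $\|z\|^2/(z^\top\mathcal W^{-1}z)$ has the $\chi^2_{n-p+1}$
law \cite[Theorem 3.2.12]{M}. Taking $z=Q^\top u$, we obtain
\[
 \|u\|^2=(\mu\|S\|+\zeta^\top w)^2+\sigma^2\chi^2_{n-p+1},\qquad
 \zeta^\top w=O_p(\sigma).
\]
Hence $\hat\mu^2=|(\mu\|S\|+\zeta^\top w)^2/n+o_p(\sigma^2)|$. By
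\eqref{eq:root} and Assumption~\ref{as:work}(b) and (c),
\[
 \hat\mu-|\mu|=O_p(|\mu|/\sqrt n)+o_p(\sigma)=o_p(\sigma).
\]
Step 3 is unchanged.\qed

\subsection{Proof of Theorem~\ref{thm:link}}\label{sec:link}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Write $\tilde\beta=(\mu,w)$, and let $\approx$ denote equality up to
$O_p(n^{-1/2})$. Put
\[
 M=(I+GG^\top/(n\lambda))^{-1},\quad v_k=\tr(M^k)/n,\quad z=y-\mu S,\quad
 E=\operatorname{span}(S,y).
\]
The equation $G^\top r=n\lambda w$ gives $r=Mz$, $Gw=(I-M)z$ and
$\sigma^2=z^\top(M-M^2)z/(n\lambda)$. Eigenvalue interlacing gives
$|\tilde v-v_1|\le1/n$, and Jensen's inequality gives $v_1\ge c$ whp.

\textbf{Step 1: Traces.}
Let $M_j$ be $M$ computed without the column $G_j$. By interlacing and the
variance of a Gaussian quadratic form, $G_j^\top M_j^kG_j/n-v_k$ is
$O(n^{-1/2})$ in $L^2$ for $k=1,2$. Moreover
\[
 v_{k-1}-v_k=\frac1{n^2\lambda}\sum_jG_j^\top M^kG_j,\qquad
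 MG_j=\frac{\lambda M_jG_j}{\lambda+G_j^\top M_jG_j/n}.
\]
With $\rho=\kappa v_2/(\lambda+v_1)^2$, the cases $k=1,2$ read
\[
 (1+\tilde\gamma)v_1\approx1,\qquad v_1-v_2\approx\lambda\rho .
\]
The first relation gives $(\lambda+v_1)\rho\approx v_2(1-v_1)/v_1$. Subtracting
the second, we get $\rho\approx v_2/v_1^2-1$.

\textbf{Step 2: Quadratic forms.}
The matrix $M$ is independent of $(S,y)$, and its law is invariant under
orthogonal conjugation. If $\|A\|\le1$ and $u$ is uniform on the unit sphere,
then $\Var(u^\top Au)\le2/n$. By polarization,
$\|P_E(M^k-v_kI)P_E\|\approx0$. From $S^\top r=n\lambda\mu$ we get
\[
 \mu=\frac{S^\top My}{n\lambda+S^\top MS}
 =\frac{v_1\E[S_1g(S_1)]}{\lambda+v_1}+o_p(1).
\]
As $g$ is nondecreasing and not constant, $c\le\mu\le C$ whp. So
$s^2=\|z\|^2/n=O_p(1)$. Also $\tilde\sigma\ge c$ whp, because
$\|r\|\ge n\lambda\mu/\|S\|$.

Put $\eta=Gw-\tilde\gamma r=z-(1+\tilde\gamma)Mz$. Since $z\in E$, Step 1 yields
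\[
 \tilde\sigma^2\approx\rho s^2,\qquad\sigma^2\approx\rho s^2,\qquad
 \|\eta\|^2/n\approx\rho s^2,\qquad\|P_E\eta\|=O_p(1).
\]
It follows that $\tilde\mu\approx\mu$,
$\tilde\varsigma^2\approx\sigma^2/\mu^2$ and
$\|P_E^\perp\eta\|=\sqrt n\,\tilde\sigma+O_p(1)$.

\textbf{Step 3: Rotation.}
Given $(S,y)$, replace $G$ by $OG$, where $O$ is orthogonal and fixes $E$
pointwise. This preserves the law of $G$, fixes
$(\tilde\beta,\tilde\mu,\tilde\sigma)$, and sends $\eta$ to $O\eta$. So the
direction of $P_E^\perp\eta$ can be realized as that of $P_E^\perp Z$, with
$Z\sim\N_n(0,I)$ independent of $(S,y,\tilde\beta,\tilde\mu,\tilde\sigma)$. Since
$\|P_EZ\|=O_p(1)$ and $\|P_E^\perp Z\|=\sqrt n+O_p(1)$, we obtain
$\|\eta-\tilde\sigma Z\|=O_p(1)$. Finally, $W=(\mu S+\eta)/\tilde\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
For $k=0,1$, let $q_k=g^k\varphi$, whose Fourier transform is
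$\psi_k(t)=\E[y_1^ke^{itS_1}]$. Let $K_h=K(\cdot/h)/h$.

\textbf{Step 1: Stochastic error.}
By Proposition~\ref{prop:index} and the Cauchy--Schwarz inequality, replacing $W$
by $S+\tilde\varsigma Z$ changes $n^{-1}\sum_jy_j^ke^{itW_j}$ by at most
$|t|\,O_p(n^{-1/2})$, uniformly in $t$. After the replacement, average first over
$Z$ and then over $(S,y)$. This shows that the sum is within $Cn^{-1/2}$ of
$e^{-t^2\tilde\varsigma^2/2}\psi_k(t)$ in $L^2$, for each $t$.

On $|t|\le M_0/h$ we have
$e^{t^2\tilde\varsigma^2/2}\le n^{M_0^2c_h\tilde\varsigma^2/2}\le n^{1/3}$ whp.
Integrating over this range gives
\begin{equation}\label{eq:stoch}
 \|\hat q_k-K_h*q_k\|_\infty+\|(\hat q_k-K_h*q_k)'\|_\infty=O_p(n^{-1/6}h^{-3}).
\end{equation}

\textbf{Step 2: Bias.}
Let $T_x$ be the Taylor polynomial of $q_k$ of degree $m-1$ at $x$. We claim that
\begin{equation}\label{eq:taylor}
 |q_k(x+u)-T_x(u)|\le C|u|^m\qquad(x\in[a,b],\ u\in\R).
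\end{equation}
For small $|u|$, this holds because $q_k^{(m-1)}$ is Lipschitz on $[a,b]$ and
differentiable at both endpoints. For other $u$, it holds because $q_k$ is
bounded: monotonicity gives $g(u)^2\,\mathbb P(S_1>|u|)\le\E y_1^2$.

The moment conditions on $K$ now give $|K_h*q_k-q_k|\le Ch^m$ on $[a,b]$. Since
$q_0\ge c$ there, \eqref{eq:stoch} yields
$\sup_{[a,b]}|\breve g-g|=O_p(h^m)$. Both monotonizations preserve order, commute
with adding constants, and fix $g$. So the same bound holds for $\hat g$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:check}}

\textbf{(i)} As $\phi_K$ has compact support, $K$ equals its convolution with a
Schwartz function. Hence $\int(1+|s|^m)|K'|<\infty$. Insert \eqref{eq:taylor} in
$(K_h*q_k)'(x)=h^{-1}\int K'(s)q_k(x-hs)\,ds$ and integrate the polynomial term
by parts. This gives $|(K_h*q_k)'-q_k'|\le Ch^{m-1}$ on $[a,b]$. With
\eqref{eq:stoch}, we get $|\breve g'-g'|\le Ch^{m-1}$ there whp.

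Neither monotonization increases the Lipschitz constant. If $m\ge2$, then whp
$\breve g'\ge c$ and $\hat g=\breve g$ on $[a,b]$. The bound on $\hat g(0)$
follows from Theorem~\ref{thm:link}.

\textbf{(ii)} We first show that $\|r\|\ge c\sqrt n$ whp, so that
$\hat\sigma\ge c$ whp. For $\lambda>0$, this follows from
$\|y-\bar g(0)\mathbf 1\|\le\{1+L\|X\|^2/(n\lambda)\}\|r\|$.

For $\lambda=0$, put $z=\bar g^{-1}(y)$. Then $\|r\|\ge c\|P_X^\perp z\|$, where
$P_X$ projects onto the column space. Rotation invariance gives
$\|P_X^\perp z\|^2=(1-\kappa+o_p(1))\|P_S^\perp z\|^2$. Since
$|z_i|\le C(1+|y_i|)$, the law of large numbers gives
\[
 \|P_S^\perp z\|^2/n\ge\E\Var(z_1\mid S_1)-o_p(1)
 \ge L^{-2}\,\E\Var(y_1\mid S_1)-o_p(1),
\]
and the last expectation is positive. In this case the minimizer exists by strong
convexity, and $X^\top r=0$ implies
$c\|X\hat\beta\|\le\|y-\bar g(0)\mathbf 1\|$. Thus Assumption~\ref{as:work} holds.

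It remains to prove $\mu_-\pto0$. Let $r_0(y)$ be the residual of the fit on $G$
alone. Identity \eqref{eq:delete}, applied to the first column, shows that whp
$\mu_-\le C(S^\top r_0(y))_-/n$. Subtracting first-order conditions as in
\eqref{eq:secant} gives
\[
 r_0(y')-r_0(y)=\{I-D_*G(G^\top D_*G+n\lambda I)^{-1}G^\top\}(y'-y),
\]
with $D_*$ diagonal. The matrix in braces has a nonnegative diagonal. Its norm is
at most $C$ on an event that depends only on $G$ and holds whp. Also
$r_0(\bar g(0)\mathbf 1)=0$.

Fix $\varepsilon>0$. Truncate $F$ and average it over small shifts of its first
argument. This gives a bounded $F_\varepsilon$, Lipschitz and nondecreasing in
that argument, with $\E\{y_1-F_\varepsilon(S_1,U_1)\}^2\le\varepsilon^2$. Given
$(G,U)$, the field $f(S)=r_0(F_\varepsilon(S,U))$ satisfies $\dv f\ge0$ and
$\|f\|^2+\|\nabla f\|_F^2\le C_\varepsilon n$. By \eqref{eq:stein},
$(S^\top f)_-=O_p(\sqrt n)$. Finally, $|S^\top(r_0(y)-f)|\le C\varepsilon n$ whp.
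As $\varepsilon$ is arbitrary, $\mu_-\pto0$.\qed

\end{document}
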